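\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Small cap estimates for quadratic Weyl sums in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $N^\e$, all $L^p$ moments with $p\ge2$ of two-dimensional quadratic Weyl sums with arbitrary bounded coefficients, when the quadratic part of the phase is confined to a cube of side $N^{-\sigma}$, $0\le\sigma\le1$. Square root cancellation holds exactly for $p\le\min(8-3\sigma,4/\sigma)$. This solves the small cap problem for the quadratic Parsell--Vinogradov system in two variables.
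\end{abstract}

\maketitle

\section{Introduction}

We combine a high/low analysis with weighted decoupling to obtain sharp small cap estimates for exponential sums on the surface $\{(s,t,s^2,st,t^2)\}\subset\R^5$. Write $e(t)=e^{2\pi it}$, $\T=\R/\Z$ and $\Phi(\xi)=(\xi_1^2,\xi_1\xi_2,\xi_2^2)$. The sums in question are
\begin{equation}\label{sum}
f(x,y)=\sum_{n\in\Z^2\cap[0,N)^2}a_n\,e\big(x\cdot n+y\cdot\Phi(n)\big),\qquad (x,y)\in\T^2\times\R^3 .
\end{equation}
When $a_n=1$, the even moments of $f$ over $\T^5$ count solutions of the quadratic Parsell--Vinogradov system \cite{PPW}. Demeter, Guth and Wang \cite{DGW} began the systematic study of such moments over regions smaller than a period, under the name of small cap estimates. For the sums \eqref{sum}, the problem takes the following form.

\begin{problem}
Let $0\le\sigma\le1$ and let $H\subset\R^3$ be a cube of side $N^{-\sigma}$. How large can the average of $|f|^p$ over $\T^2\times H$ be if $|a_n|\le1$? For which $p$ is it $O(N^{p+\e})$?
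\end{problem}

For $\sigma=0$, Bourgain and Demeter \cite{BD} proved square root cancellation in the sharp range $p\le8$. The case $\sigma=1$ is a discrete form of the local restriction problem for the surface, whose restriction exponent $6$ was found by Christ \cite{Ch} and Mockenhaupt \cite{Mo}. For $0<\sigma<1$, applying the small cap theorem for the parabola from \cite{DGW} in each variable gives square root cancellation for $p\le6-2\sigma$, and we know of no larger range in the literature. The corresponding problem for sums in one variable is treated in \cite{DGW,FGM,GM,OY,JO}, and a partial small cap inequality for a surface in $\R^4$ appears in \cite{GORYZ}. Our main result answers the problem for all $\sigma$ and $p$.

\begin{theorem}\label{main}
Let $N\ge1$, $0\le\sigma\le1$ and $p\ge2$, and let $H\subset\R^3$ be a cube of side $N^{-\sigma}$. If $|a_n|\le1$, then
\[
\frac1{|H|}\int_{\T^2\times H}|f|^p\le C_{p,\sigma,\e}N^\e\Big[N^p+N^{p-2+\frac{\sigma p}2}+N^{2p-8+3\sigma}\Big].
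\]
None of the three terms can be improved.
\end{theorem}

The first term is square root cancellation, and the third comes from constructive interference at the origin. The second has no counterpart for the parabola. It comes from the $y$ for which the quadratic form $y\cdot\Phi$ nearly has rank one, and it is the largest term when $4/\sigma<p<6$. The critical exponent is therefore
\[
p_\sigma=\begin{cases}8-3\sigma,&0\le\sigma\le\frac23,\\ 4/\sigma,&\frac23\le\sigma\le1,\end{cases}
\]
which exceeds $6-2\sigma$ for every $\sigma<1$. Only for $\sigma=0,\frac23,1$ is it an even integer, so that the problem reduces to counting. The upper bound in Theorem \ref{main} will be deduced from its critical case.

\begin{theorem}\label{crit}
Under the hypotheses of Theorem \ref{main},
\[
\frac1{|H|}\int_{\T^2\times H}|f|^{p_\sigma}\le C_{\sigma,\e}N^{p_\sigma+\e}.
\]
\end{theorem}

The symmetries of \eqref{sum} upgrade Theorem \ref{main} to a sharp discrete $(\ell^p,L^p)$ small cap decoupling.

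\begin{corollary}\label{cor}
For $N,\sigma,p,H$ as in Theorem \ref{main} and arbitrary $a_n\in\C$,
\[
\frac1{|H|}\int_{\T^2\times H}|f|^p\le C_{p,\sigma,\e}N^\e\Big[N^{p-2}+N^{p-4+\frac{\sigma p}2}+N^{2p-10+3\sigma}\Big]\sum_n|a_n|^p .
\]
\end{corollary}

The proof uses periodicity in $x$, most importantly in Lemma \ref{high2}. We do not prove the analogous decoupling for general functions with Fourier support near the surface.

We use the high/low method of Guth, Solomon and Wang \cite{GSW} and Guth, Maldague and Wang \cite{GMW}, in the superlevel set form used for the parabola in \cite{FGM}. Two techniques are taken from Guth and Maldague's work on the moment curve \cite{GM}. One is to raise the power of a square function using a lower bound for it. The other is to estimate the resulting norm above $L^2$ using the geometry of its Fourier support. In our setting the second step is carried out with the multilinear Kakeya inequality. On the low set we use a weighted variant of the refined decoupling of \cite{GIOW}; see \cite{CLPY} for a different weighted formulation, and \cite{DGW} for earlier uses of refined decoupling and periodicity in small cap problems.

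We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. We write $A\lessapprox B$ if $A\le C_\e N^\e B$ for every $\e>0$. Constants may depend on $p$ and $\sigma$, but never on $N$, $H$ or the $a_n$. A dyadic number is an integer power of $2$. To $y\in\R^3$ we attach the matrix
\[
Y=\begin{pmatrix}2y_1&y_2\\y_2&2y_3\end{pmatrix},\qquad\text{so that}\qquad y\cdot\Phi(n+m)=y\cdot\Phi(n)+n\cdot Ym+y\cdot\Phi(m).
\]
Two symmetries will be used throughout. Translating $(x,y)$ only changes the phases of the $a_n$. Translating the frequencies by $m\in\Z^2$ replaces $|f(x,y)|$ by $|f(x+Ym,y)|$, which has the same distribution on $\T^2\times H$. We call the second symmetry Galilean invariance.

In \S\ref{imps} we derive Theorem \ref{main} and Corollary \ref{cor} from Theorem \ref{crit}, and \S\ref{idea} outlines the argument. The lemmas about square functions are in \S\ref{tools}. In \S\ref{weak} we use them to bound multilinear superlevel sets, and then pass to the linear estimate.

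\subsection{Consequences of Theorem \ref{crit}}\label{imps}

\begin{proof}[Theorem \ref{crit} implies the upper bound in Theorem \ref{main}]
For $p\le p_\sigma$, use H\"older's inequality. If $\sigma\le\frac23$ and $p\ge p_\sigma$, then $|f|\le N^2$ gives the bound $N^{2p-p_\sigma}=N^{2p-8+3\sigma}$.

Let $\sigma\ge\frac23$. Enlarge $H$ to a cube of side $N^{-2/3}$ and apply Theorem \ref{crit} with $p_{2/3}=6$. This gives
\begin{equation}\label{sixth}
\frac1{|H|}\int_{\T^2\times H}|f|^6\lessapprox N^{4+3\sigma}.
\end{equation}
The range $p\ge6$ follows from $|f|\le N^2$. The exponent $p-2+\sigma p/2$ is affine in $p$. It equals $p_\sigma$ at $p=p_\sigma$ and $4+3\sigma$ at $p=6$, so H\"older's inequality covers $p_\sigma\le p\le6$.
\end{proof}

\begin{proof}[Theorem \ref{main} is sharp]
Let $N$ be large, $\delta=N^{-\sigma}$ and $H=[0,\delta]^3$. Take $a_n=\psi(n/N)$, where $\psi\in C_c^\infty((0,1)^2)$ is nonzero and $0\le\psi\le1$. For every $y$ we have $\|f(\cdot,y)\|_{2}\sim N$, which gives the first term. We have $|f|\sim N^2$ when $|x|\le cN^{-1}$ and $|y|\le cN^{-2}$, which gives the third.

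For the second term, consider the $y$ such that
\[
y\cdot\Phi(n)=\lambda(n_1+tn_2)^2+un_2^2,\qquad \tfrac\delta4\le\lambda\le\tfrac\delta2,\quad0\le t\le1,\quad0\le u\le\tfrac12N^{-2}.
\]
They form a subset of $H$ of measure $\sim\delta^2N^{-2}$. By Poisson summation, $F(x)=\sum_n\psi(n/N)e(x\cdot n+un_2^2)$ has $L^1(\T^2)$ norm $O(1)$. Let $m(v)=\varphi(v/N)e(\lambda v^2)$, where $\varphi\in C_c^\infty(\R)$ equals $1$ on $[0,2]$. Then $f(x,y)=\int\widehat m(s)F(x+s(1,t))\,ds$, and so
\[
\|f(\cdot,y)\|_1\lesssim\|\widehat m\|_1\lesssim\|m\|_2^{1/2}\|m'\|_2^{1/2}\lesssim N\delta^{1/2}.
\]
H\"older's inequality in the form $\|\cdot\|_2^{2p-2}\le\|\cdot\|_1^{p-2}\|\cdot\|_p^p$ now gives $\|f(\cdot,y)\|_p^p\gtrsim N^p\delta^{1-p/2}$. Hence the average of $|f|^p$ is $\gtrsim N^{p-2}\delta^{-p/2}$. The same coefficients show that Corollary \ref{cor} is sharp.
\end{proof}

\begin{proof}[Theorem \ref{main} implies Corollary \ref{cor}]
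Normalize $\max|a_n|=1$. The coefficients smaller than $N^{-2}$ contribute at most $1$ to $|f|$. Sorting the others dyadically, it suffices to assume $|a_n|\le1_S(n)$ and to prove the estimate with $\#S$ in place of $\sum|a_n|^p$.

Let $J=\lceil N^2/\#S\rceil$, and choose $m_1,\dots,m_J\in\Z^2\cap[0,N)^2$ independently and uniformly. The expected number of sets $S+m_j$ containing a given point is at most $2$. By Chernoff's bound, for some choice these sets are $O(\log 2N)$-overlapping. Let $f^{(j)}$ be $f$ with its frequencies translated by $m_j$. With independent random signs,
\[
\sum_j|f^{(j)}|^p\le\Big(\sum_j|f^{(j)}|^2\Big)^{p/2}\le\mathbb E\Big|\sum_j\pm f^{(j)}\Big|^p .
\]
The sum on the right has coefficients $O(\log 2N)$, supported in four squares of side $N$. Apply Theorem \ref{main} to each square. By Galilean invariance, the integral of the left side is $J\int|f|^p$, and the corollary follows.
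\end{proof}

\subsection{An outline of the proof of Theorem \ref{crit}}\label{idea}

This subsection is informal. Let $\sigma\le\frac23$ and $\delta=N^{-\sigma}$. We must show that $|f|\sim VN$ on at most a fraction $V^{-8+3\sigma}$ of $\T^2\times H$, and it is enough to consider broad points. Let $g_L$ be $N^{-2}|f|^2$ averaged in $x$ at scale $1/L$. This is the square function for frequency squares of side $L$, and $g_1\le1$. Weighted decoupling shows that the points where $g_{1/\delta}\le A$ make up a fraction at most $A^2V^{-8}$. We use this with two values of $A$.

If $V\le N^{2/3}$, we take $A\sim1$. At the remaining points, some $g_L$ is dominated by its nonzero frequencies. By orthogonality, this happens on a fraction $(N\delta)^{-2}$ of the domain. Multilinear restriction gains a further $V^{-5}$, which is enough.

The factor $(N\delta)^{-2}$ cannot be improved, because a single frequency $\ell$ of $g_L$ only detects the two coordinates $Y\ell$. However, frequencies near one line through the origin can make $g_L$ grow at most linearly in $L$. So if $V\ge N^{2/3}$, we take $A\approx1/\delta$, which such $V$ can afford. At the remaining points, $g_L$ grows faster than linearly at some scale, and three different directions $\ell$ must contribute there. The modulus of each Fourier coefficient of $g_L$ is constant along lines in $y$-space, and the three families of lines are transverse. The multilinear Kakeya inequality then improves $(N\delta)^{-2}$ to $(N\delta)^{-3}$.

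\section{Tools for the high/low analysis}\label{tools}

In this section $N$ and $\delta\le1$ are dyadic, $|a_n|\le1$, and $L$ is a dyadic number in $[1,N]$. Except in Lemma \ref{L2}, we assume that $\delta\ge N^{-1}$. Points of $\T^2\times\R^3$ are written $z=(x,y)$, and $*$ denotes convolution over $\R^2$ in the variable $x$ only.

Fix the following functions.
\begin{enumerate}
\item A smooth $\chi:\R^2\to[0,1]$, supported in $(-\frac14,\frac54)^2$, with $\sum_{s\in\Z^2}\chi(\cdot-s)=1$.
\item A weight $w\sim(1+|x|)^{-100}$ on $\R^2$, with $\int w=1$ and $\widehat w$ supported in $B(0,\frac12)$. Put $w_L=L^2w(L\,\cdot)$.
\item A weight $\rho\sim(1+|y|)^{-10}$ on $\R^3$, with $\int\rho=1$ and $\widehat\rho$ supported in $B(0,1)$. Put $\rho_\delta=\delta^{-3}\rho(\cdot/\delta)$.
\end{enumerate}
The weights are obtained by convolving the indicated powers with a nonnegative band-limited Schwartz function. For $L'\le L$ we have $w_L*w_{L'}\lesssim w_{L'}$ and $w_L\lesssim(L/L')^2w_{L'}$.

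Let $\mu$ be the probability measure $dx\,\rho_\delta(y)\,dy$ on $\T^2\times\R^3$. Up to a constant, it dominates the normalized measure on $\T^2\times[0,\delta]^3$. Translation by $(x',y')$ changes its density by a factor $O((1+|y'|/\delta)^{10})$.

\subsection{Square functions}

For a square $\theta=L(s+[0,1)^2)$ with $s\in\Z^2$, let $n_\theta=Ls$ be its corner. Given $f$ as in \eqref{sum}, let $f_\theta$ be the sum with coefficients $a_n\chi(n/L-s)$, and set
\[
S_\theta=|f_\theta|^2*w_L .
\]
Thus $f=\sum_\theta f_\theta$, and the frequencies of $f_\theta$ lie in the concentric square $\frac32\theta$.

\begin{lemma}\label{Stheta}
We have $|f_\theta|^2\lesssim S_\theta$ and $\sum_\theta S_\theta\sim|f|^2*w_L$. For every $u=(x',y')$,
\begin{equation}\label{temp}
S_\theta(z+u)\lesssim\big(1+L|x'+Y'n_\theta|+L^2|y'|\big)^{300}S_\theta(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\chi$ be a bump function equal to $1$ on the support of $\chi$. Then $f_\theta(\cdot,y+y')=f_\theta(\cdot,y)*\kappa$, where $\widehat\kappa(\xi)=\tilde\chi(\xi/L-s)e(y'\cdot\Phi(\xi))$. Integrating by parts,
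\[
|\kappa(x)|=L^2\Big|\int\tilde\chi(\zeta)e\big(L\zeta\cdot(x+Y'n_\theta)+L^2y'\cdot\Phi(\zeta)\big)d\zeta\Big|\lesssim(1+L^2|y'|)^{100}w_L(x+Y'n_\theta).
\]
By Cauchy--Schwarz, $|f_\theta(x,y+y')|^2\lesssim(1+L^2|y'|)^{200}S_\theta(x+Y'n_\theta,y)$. Taking $y'=0$ gives the first claim. Convolving with $w_L$ and using $w(a+b)\lesssim(1+|b|)^{100}w(a)$ gives \eqref{temp}.

For fixed $z$, the numbers $f_\theta(z)$ are the Fourier coefficients of the periodic function
\[
t\mapsto\sum_{m\in\Z^2}f\big(x-(t+m)/L,y\big)\check\chi(t+m).
\]
By Parseval and Cauchy--Schwarz, $\sum_\theta|f_\theta|^2\lesssim|f|^2*w_L$, and hence $\sum_\theta S_\theta\lesssim|f|^2*w_L$. Conversely, $(f_\theta\overline{f_{\theta'}})*w_L=0$ unless $\theta$ and $\theta'$ are within $O(L)$ of each other. Expanding $|f|^2*w_L$ therefore gives the reverse inequality.
\end{proof}

Now let $f_1,\dots,f_k$ be sums of the form \eqref{sum} with pairwise disjoint sets of frequencies. Define
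\begin{equation}\label{gdef}
g_L=N^{-2}\sum_{j=1}^k|f_j|^2*w_L=\sum_{\ell\in\Z^2}\widehat w(\ell/L)\,c_\ell(y)\,e(\ell\cdot x).
\end{equation}
Here
\begin{equation}\label{cdef}
c_\ell(y)=N^{-2}e(y\cdot\Phi(\ell))\sum_{n\in\Z^2\cap[0,N)^2}b_{\ell,n}\,e(n\cdot Y\ell)
\end{equation}
for some coefficients $|b_{\ell,n}|\le1$. In particular, $g_1=c_0$ is a constant in $[0,1]$. For $u=(x',y')$, put $\|u\|_L=L|x'|+LN|y'|$, and let $B_L=\{u\in\R^5:\|u\|_L\le1\}$.

\begin{lemma}[Properties of $g_L$]\label{gprop}\leavevmode
\begin{enumerate}
\item[(a)] $g_L\lesssim(L/L')^2g_{L'}$ for $L'\le L$.
\item[(b)] $|f_j|^2\lesssim N^2(N/L)^2g_L$ for each $j$.
\item[(c)] $g_L(z+u)\lesssim(1+\|u\|_L)^{300}g_L(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the corresponding bound for $w_L$. When $L=N$ there are only $O(1)$ squares $\theta$, so Lemma \ref{Stheta} gives $|f_j|^2\lesssim N^2g_N$. Together with (a), this gives (b). For (c), sum \eqref{temp} over $\theta$ and $j$, using $|n_\theta|\lesssim N$.
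\end{proof}

\begin{lemma}[Orthogonality]\label{L2}
For every $0<\delta\le1$, $y_0\in\R^3$ and $1\le R\le 2N$,
\begin{equation}\label{L2c}
\sum_{0<|\ell|\le R}\int|c_\ell(y)|^2\rho_\delta(y-y_0)\,dy\lesssim(R/N)^2+(N\delta)^{-2}\log2N .
\end{equation}
Moreover, every $f$ as in \eqref{sum} satisfies
\begin{equation}\label{fourth}
\int|f|^4d\mu\lesssim N^4+N^2\delta^{-2}\log2N .
\end{equation}
\end{lemma}

\begin{proof}
Expand $|c_\ell|^2$ using \eqref{cdef}. A pair $n,n'$ with $m=n-n'$ has $y$-frequency $(2\ell_1m_1,\ell_1m_2+\ell_2m_1,2\ell_2m_2)$, whose length is at least $|\ell||m|$. So only pairs with $|m|\le(\delta|\ell|)^{-1}$ contribute, and the integral is $\lesssim N^{-2}(1+(\delta|\ell|)^{-2})$. Summing over $\ell$ gives \eqref{L2c}. For \eqref{fourth}, take $k=1$ and use $\int_{\T^2}|f|^4dx=N^4\sum_{|\ell|\le2N}|c_\ell|^2$.
\end{proof}

\subsection{Weighted decoupling and the low set}

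We need one family of cases of the decoupling theorem of Guo, Oh, Zhang and Zorin-Kranich.

\begin{theorem}[{\cite[Theorem 1.1]{GOZZ}}]\label{dec}
Let $6\le p\le8$, and partition $[0,1]^2$ into dyadic squares $Q$ of side $1/m$. Suppose that $\widehat{F_Q}$ is supported in the $cm^{-2}$-neighborhood of $\{(\xi,\Phi(\xi)):\xi\in\frac32Q\}$, where $c>0$ is a small absolute constant. Then
\[
\Big\|\sum_QF_Q\Big\|_{L^p(\R^5)}^p\lesssim_\e m^{p-6+\e}\Big(\sum_Q\|F_Q\|_{L^p(\R^5)}^{p/3}\Big)^3 .
\]
\end{theorem}

To read this off from \cite{GOZZ}, recall that the $\ell^qL^p$ decoupling exponent found there is
\[
\max_{0\le d'\le2,\ 0\le n'\le3}\Big[d'\Big(1-\frac1p-\frac1q\Big)-\mathfrak d_{d',n'}\Big(\frac12-\frac1p\Big)-\frac{2(3-n')}p\Big].
\]
Here $\mathfrak d_{d',n'}$ is the least number of variables on which $n'$ independent combinations of the forms depend after restriction to a $d'$-dimensional subspace. For $n'=0,1,2,3$, we have $\mathfrak d_{2,n'}=0,1,2,2$ and $\mathfrak d_{1,n'}=0,0,0,1$, while $\mathfrak d_{0,n'}=0$. With $q=p/3$ and $6\le p\le8$, the maximum equals $1-6/p$.

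We use a local form of Theorem \ref{dec}. Let $\tau$ be a dyadic square of side $L_1$ with corner $n_\tau$, partitioned into dyadic squares $\tau'$ of side $L_2$. Put
\begin{equation}\label{box}
B=\{(x,y)\in\R^5:|x+Yn_\tau|\le L_1L_2^{-2},\ |y|\le L_2^{-2}\}.
\end{equation}
Let $\|\cdot\|_B$ be the norm with unit ball $B$, and let $\omega_B(u)=|B|^{-1}(1+\|u\|_B)^{-1000}$. If $f_{\tau'}$ are sums of the form \eqref{sum} with frequencies in $\frac32\tau'$, then for every $z$,
\begin{equation}\label{locdec}
\frac1{|B|}\int_B\Big|\sum_{\tau'}f_{\tau'}(z+u)\Big|^pdu\lesssim_\e\Big(\frac{L_1}{L_2}\Big)^{p-6+\e}\Big(\sum_{\tau'}\Big(\int|f_{\tau'}(z+u)|^p\omega_B(u)\,du\Big)^{1/3}\Big)^3 .
\end{equation}
Indeed, in the coordinates $(L_1(x+Yn_\tau),L_1^2y)$ the square $\tau$ becomes $[0,1)^2$, and $B$ becomes comparable to a ball of radius $m^2$, where $m=L_1/L_2$. Multiply by a Schwartz function adapted to this ball, with Fourier support in $B(0,cm^{-2})$, and apply Theorem \ref{dec}.

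\begin{lemma}[Low lemma]\label{low}
For $A,V>0$ and each $j$,
\[
\mu\{|f_j|\ge VN,\ g_{1/\delta}\le A\}\lessapprox A^2V^{-8}.
\]
\end{lemma}

\begin{proof}
Write $f=f_j$, $L=1/\delta$ and $G=N/L$. Decompose $f=\sum_\theta f_\theta$ into squares of side $L$, omitting the $\theta$ with $f_\theta\equiv0$. Then each $S_\theta$ is positive everywhere. For a dyadic square $\tau$ containing at least one of the $\theta$, put
\[
f_\tau=\sum_{\theta\subset\tau}f_\theta,\qquad S_\tau=\sum_{\theta\subset\tau}S_\theta,\qquad J_\tau=\int|f_\tau|^8S_\tau^{-2}d\mu .
\]
We will use H\"older's inequality in the form
\begin{equation}\label{holder}
\Big(\sum_iI_i^{1/3}\Big)^3\le\Big(\sum_iS_i\Big)^2\sum_iI_iS_i^{-2}.
\end{equation}

Suppose that $\tau$ has side $L_1$, that $L\le L_2\le L_1$, and that $L_2^2\ge LL_1$. We claim that
\begin{equation}\label{step}
J_\tau\lesssim_\e(L_1/L_2)^{2+\e}\sum_{\tau'\subset\tau}J_{\tau'},
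\end{equation}
where the $\tau'$ have side $L_2$. Let $B$ be as in \eqref{box}. For $\theta\subset\tau$ and $u=(x',y')$, we have
\[
L|x'+Y'n_\theta|+L^2|y'|\lesssim LL_1L_2^{-2}\|u\|_B\le\|u\|_B,\qquad |y'|/\delta\le\|u\|_B .
\]
By \eqref{temp}, translation by $u$ changes $S_\tau$ and each $S_{\tau'}$ by a factor $O((1+\|u\|_B)^{300})$. It changes the density of $\mu$ by a factor $O((1+\|u\|_B)^{10})$. Using this, then \eqref{locdec} with $p=8$, and then \eqref{holder}, we obtain
\begin{align*}
J_\tau&\lesssim\int S_\tau(z)^{-2}\frac1{|B|}\int_B|f_\tau(z+u)|^8du\,d\mu(z)\\
&\lesssim_\e(L_1/L_2)^{2+\e}\sum_{\tau'}\iint S_{\tau'}(z)^{-2}|f_{\tau'}(z+u)|^8\omega_B(u)\,du\,d\mu(z)\\
&\lesssim(L_1/L_2)^{2+\e}\sum_{\tau'}J_{\tau'}\int(1+\|u\|_B)^{610}\omega_B(u)\,du .
\end{align*}
The last integral is $O(1)$, so \eqref{step} holds.

Let $G_0=G$, and let $G_{i+1}$ be the least dyadic number that is $\ge G_i^{1/2}$. Then \eqref{step} applies with $L_1=LG_i$ and $L_2=LG_{i+1}$. After $O_\e(1)$ steps we have $G_i\le4N^\e$. For $\tau$ of side $LG_i$, the triangle inequality and \eqref{holder} give $J_\tau\lesssim N^{O(\e)}\sum_{\theta\subset\tau}J_\theta$. There are $O(1)$ squares $\tau$ of side $N$, and each satisfies $S_\tau\lesssim N^2g_L$. Therefore
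\[
\int_{\{g_L\le A\}}|f|^8d\mu\lessapprox(N^2A)^2G^2\sum_\theta J_\theta\lesssim N^4A^2G^2\sum_\theta\int|f_\theta|^4d\mu,
\]
where we used $|f_\theta|^2\lesssim S_\theta$. Since $L\delta=1$, \eqref{fourth} and Galilean invariance give $\int|f_\theta|^4d\mu\lessapprox L^4$. There are $O(G^2)$ squares $\theta$, so the right side is $\lessapprox N^8A^2$. The lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Local multilinear restriction}

Let $K$ be a large dyadic constant, assume $N\ge K$, and partition $[0,N)^2$ into squares of side $N/K$, which we call blocks. From here until the end of \S\ref{broad}, the constants in $\lessapprox$ may depend on $K$.

\begin{definition}
Two blocks are \emph{transverse} if their closed concentric doubles are disjoint. Five blocks are \emph{transverse} if no line meets three of their closed concentric doubles.
\end{definition}

Let $(k,r)$ be either $(2,4)$ or $(5,5)$. Assume from now on that $f_1,\dots,f_k$ have their frequencies in $k$ transverse blocks, one block for each function. Put
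\[
P=\prod_{j=1}^k|f_j|^{1/k},\qquad U_V=\{P\ge VN\}.
\]
Multilinear estimates for this surface were introduced in \cite{BD}. We verify the version that we need.

\begin{lemma}\label{multi}
For every measurable set $\Omega\subset U_V$,
\[
\mu(\Omega)\lessapprox V^{-r}\int_{\Omega+B_L}g_L^{r/2}d\mu .
\]
\end{lemma}

\begin{proof}
Let $Q_j$ be the closed double of the $j$th block, dilated by $1/N$, and let $E\phi(x,y)=\int\phi(\xi)e(x\cdot\xi+y\cdot\Phi(\xi))d\xi$. We first show that if $\phi_j$ is supported in $Q_j$ and $G\ge1$, then
\begin{equation}\label{ext}
\int_{B(0,G)}\prod_{j=1}^k|E\phi_j|^{r/k}\lesssim_{K,\e}G^{5-r+\e}\prod_{j=1}^k\|\phi_j\|_2^{r/k}.
\end{equation}

We use \cite[Theorem 1.3]{BBFL}, together with the finiteness criterion of \cite{BCCT}. Let $\Sigma_j$ be smooth parametrized submanifolds of $\R^d$ with extension operators $E_j$, and let $\pi_j=(d\Sigma_j(\xi^j))^*$. Suppose that $0\le p_j\le1$ and that $\dim W\le\sum_jp_j\dim\pi_jW$ for all subspaces $W$, with equality for $W=\R^d$. Those results give
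\[
\int_{B(0,G)}\prod_j|E_j\phi_j|^{2p_j}\lesssim_\e G^\e\prod_j\|\phi_j\|_2^{2p_j}
\]
for $\phi_j$ supported near $\xi^j$. By compactness, it suffices to check the hypothesis for each choice of $\xi^j\in Q_j$. In our case $\pi_j(x,y)=x+Y\xi^j$.

Let $k=2$. By symmetry, we may assume that $Q_1$ and $Q_2$ are separated in the first coordinate. Freeze $y_3$ and absorb $e(y_3\xi_2^2)$ into $\phi_j$. In the variables $(x,y_1,y_2)$, the map $(\pi_1,\pi_2):\R^4\to\R^4$ is invertible. So the hypothesis holds with $p_1=p_2=1$, and integration in $y_3$ gives \eqref{ext}.

Let $k=5$ and $p_j=\frac12$. Identify $\R^5$ with the polynomials of degree at most two modulo constants, so that $\pi_j$ is the gradient at $\xi^j$. Then $Z_j=\ker\pi_j$ consists of the quadratic forms in $\xi-\xi^j$. For $i\ne j$, the space $Z_i\cap Z_j$ is spanned by the square of an affine function vanishing at $\xi^i$ and $\xi^j$. Hence $Z_i+Z_j=\R^5$. Since no three of the points are collinear, any three of the $Z_j$ intersect trivially. We check that $D=\sum_j\dim\pi_jW$ is at least $2\dim W$.
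\begin{itemize}
\item If $\dim W=1$, then $W$ lies in at most two of the $Z_j$, so $D\ge3$.
\item If $\dim W=2$, then $W$ lies in at most one of the $Z_j$, so $D\ge4$.
\item If $\dim W=4$, then $W$ contains at most one of the $Z_j$, so $D\ge9$.
\item If $W=Z_i$, then $D=8$. For any other $W$ of dimension $3$, the inequality $D\le5$ would force $\dim(W\cap Z_j)=2$ for all $j$. Two planes in $W$ share a line, so $W$ would contain $Z_1\cap Z_j$ for $j=2,3,4$. These three lines span $Z_1$, so $W=Z_1$, a contradiction.
\end{itemize}
This proves \eqref{ext}.

Next we show that for every $z$,
\begin{equation}\label{cell}
\frac1{|B_L|}\int_{B_L}P(z+u)^rdu\lessapprox N^rg_L(z)^{r/2}.
\end{equation}
Let $G=N/L$. If $G\le10K$, this follows from Lemma \ref{gprop}(b). Otherwise, let $\eta$ be a Schwartz function on $\R^5$ with $|\eta|\ge1$ on the unit ball and $\widehat\eta$ supported in the unit ball. Set
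\[
F_j(x',y')=f_j\big(z+(x'/N,y'/N^2)\big)\,\eta\big((x',y')/G\big).
\]
Integrating first in $x'$ and then using Lemma \ref{gprop}(c), we find $\|F_j\|_2^2\lesssim G^5N^2g_L(z)$. The functions $\phi_{j,t}(\xi)=\widehat{F_j}(\xi,\Phi(\xi)+t)$ are supported in $Q_j$ and vanish unless $|t|\lesssim1/G$. We have $F_j=\int_{\R^3}e(y'\cdot t)E\phi_{j,t}\,dt$ and
\[
\int\|\phi_{j,t}\|_2\,dt\lesssim G^{-3/2}\|F_j\|_2\lesssim GNg_L(z)^{1/2}.
\]
Since $r/k\ge1$, Minkowski's inequality and \eqref{ext} give \eqref{cell}.

Finally, $(LN)^{-1}\le\delta$, so the density of $\mu$ is essentially constant on translates of $B_L$. Hence
\[
(VN)^r\mu(\Omega)\lesssim\int_{\Omega+B_L}\frac1{|B_L|}\int_{B_L}P(z+u)^rdu\,d\mu(z),
\]
and the lemma follows from \eqref{cell}.
\end{proof}

\subsection{Two estimates for high sets}

The first estimate applies as soon as the square function exceeds a large constant.

\begin{lemma}[First high lemma]\label{high1}
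There is an absolute constant $A_0$ such that, for every dyadic $L_0\in[1,N]$,
\[
\mu\big(U_V\cap\{g_{L_0}\ge A_0\}\big)\lessapprox V^{-r}\big((L_0/N)^2+(N\delta)^{-2}\big).
\]
\end{lemma}

\begin{proof}
For $L\le L_0$, let $\Omega_L$ be the set of $z\in U_V$ for which $L$ is the least dyadic scale with $g_L(z)\ge A_0$. Since $g_1\le1$, Lemma \ref{gprop}(a) gives $g_L\sim A_0$ on $\Omega_L$. By Lemma \ref{gprop}(c), the same holds on $\Omega_L+B_L$. Fix $A_0$ so large that $g_L\ge2$ there. Then $g_L^{r/2}\lesssim|g_L-c_0|^2$ on $\Omega_L+B_L$. By Lemma \ref{multi}, Parseval's identity in $x$, and \eqref{L2c},
\[
\mu(\Omega_L)\lessapprox V^{-r}\sum_{0<|\ell|\le L}\int|c_\ell|^2\rho_\delta\lessapprox V^{-r}\big((L/N)^2+(N\delta)^{-2}\big).
\]
Now sum over the $O(\log2N)$ values of $L$.
\end{proof}

The second estimate applies where the square function grows faster than linearly. It uses Guth's endpoint multilinear Kakeya theorem \cite{Gu}. Let $\mathbb T_1,\mathbb T_2,\mathbb T_3$ be finite families of infinite cylinders of radius one in $\R^3$. Suppose that any three unit directions, one from each family, have determinant at least $\nu$ in absolute value. Then
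\[
\int_{\R^3}\prod_{i=1}^3\Big(\sum_{T\in\mathbb T_i}1_T\Big)^{1/2}\lesssim\nu^{-1/2}\prod_{i=1}^3(\#\mathbb T_i)^{1/2}.
\]
Suppose now that each $\Psi_i$ is a finite sum of nonnegative continuous functions, that each summand is constant in some direction, and that these directions satisfy the same condition. Then for every cube $H$,
\begin{equation}\label{kak}
\frac1{|H|}\int_H\prod_{i=1}^3\Psi_i^{1/2}\lesssim\nu^{-1/2}\prod_{i=1}^3\Big(\frac1{|H|}\int_{3H}\Psi_i\Big)^{1/2}.
\end{equation}
To see this, rescale $H$ to a unit cube and approximate each summand on $H$ by a multiple of a sum of indicators of thin cylinders. Its integral over the projection of $H$ along its direction is at most a constant times its integral over $3H$.

\begin{lemma}[Second high lemma]\label{high2}
There is an absolute constant $A_1$ with the following property. Let $2\le\Lambda\le L\le1/\delta$ be dyadic, and let $\Omega=\{g_L\ge A_1\Lambda g_{L/\Lambda}\}$. Then
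\[
\int_{\Omega+B_L}g_L^3\,d\mu\lessapprox\Lambda^{15}L(N\delta)^{-3}.
\]
\end{lemma}

\begin{proof}
Put $L'=L/\Lambda$ and write $g_L=\sum_{s\in\Z^2}h_s$, where
\[
h_s(x,y)=\sum_\ell\chi(\ell/L'-s)\,\widehat w(\ell/L)\,c_\ell(y)\,e(\ell\cdot x).
\]
Only $|s|\lesssim\Lambda$ occur. Let $\mc L_s$ be the set of $\ell\in\Z^2$ with $|\ell|\le L$ and $|\ell/L'-s|\le2$. It contains the $x$-frequencies of $h_s$. The function $h_s$ is the convolution of $g_L$ with a kernel of size $O(w_{L'})$, so
\begin{equation}\label{hs}
|h_s|\lesssim g_L*w_{L'}\lesssim g_{L'} .
\end{equation}

\medskip
\noindent\underline{Step 1: finding three directions.}
Fix $z\in\Omega+B_L$ with $g_L(z)>0$. Since $B_L\subset B_{L'}$, Lemma \ref{gprop}(c) gives $g_L(z)\gtrsim A_1\Lambda g_{L'}(z)$. Let $\mc S$ be the set of $s$ with $|h_s(z)|\ge c\Lambda^{-2}g_L(z)$. If $c$ is small, the other $s$ contribute at most $g_L(z)/2$ in total. By \eqref{hs}, it follows that $\#\mc S\gtrsim A_1\Lambda$.

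Call a pair $s,s'$ bad if $|\det(s,s')|\le10(1+\max(|s|,|s'|))$. Suppose that $s,s'$ is bad and $|s'|\le|s|$. Then either both are zero, or $s'$ lies within distance $20$ of the line $\R s$. So $\mc S$ contains $O(\Lambda\,\#\mc S)$ bad ordered pairs. If $A_1$ is large, these are fewer than a third of all ordered pairs. Hence $\mc S$ contains a triple with no bad pair, which we call a good triple. We have shown that
\begin{equation}\label{triples}
g_L^3\lesssim\Lambda^6\sum_{(s_1,s_2,s_3)\text{ good}}|h_{s_1}h_{s_2}h_{s_3}|\qquad\text{on }\Omega+B_L,
\end{equation}
and the sum has $O(\Lambda^6)$ nonzero terms.

\medskip
\noindent\underline{Step 2: integrating in $x$.}
Fix a good triple and let $\Psi_i(y)=\sum_{\ell\in\mc L_{s_i}}|c_\ell(y)|^2$. By Cauchy--Schwarz and Parseval's identity,
\begin{equation}\label{xint}
\int_{\T^2}|h_{s_1}h_{s_2}h_{s_3}|\,dx\le\|h_{s_1}\|_{L^\infty_x}\|h_{s_2}\|_{L^2_x}\|h_{s_3}\|_{L^2_x}\lesssim L\prod_{i=1}^3\Psi_i(y)^{1/2}.
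\end{equation}

\medskip
\noindent\underline{Step 3: integrating in $y$.}
Let $\ell^i\in\mc L_{s_i}$. For $i\ne j$,
\[
|\det(\ell^i,\ell^j)|\ge L'^2\big(|\det(s_i,s_j)|-2|s_i|-2|s_j|-4\big)\ge L'^2\ge\Lambda^{-2}|\ell^i||\ell^j| .
\]
In particular, $0\notin\mc L_{s_i}$. By \eqref{cdef}, $|c_\ell(y)|$ depends only on $Y\ell$. It is therefore constant in the direction
\[
v_\ell=(\ell_2^2,-2\ell_1\ell_2,\ell_1^2).
\]
We have $|v_\ell|\sim|\ell|^2$, and the Vandermonde identity gives
\[
|\det(v_{\ell^1},v_{\ell^2},v_{\ell^3})|=2\prod_{i<j}|\det(\ell^i,\ell^j)| .
\]
Thus \eqref{kak} applies with $\nu\sim\Lambda^{-6}$. Since $L\le1/\delta$, \eqref{L2c} shows that the average of $\Psi_i$ over any cube of side $3\delta$ is $\lessapprox(N\delta)^{-2}$. Tiling $\R^3$ by cubes of side $\delta$, we get
\[
\int\prod_{i=1}^3\Psi_i^{1/2}\rho_\delta\,dy\lessapprox\Lambda^3(N\delta)^{-3}.
\]
Combining this with \eqref{triples} and \eqref{xint} proves the lemma.
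\end{proof}

\section{Superlevel set estimates and the critical exponent}\label{weak}

\subsection{The broad part}\label{broad}

We keep the notation of \S\ref{tools}. Note that $U_V$ is empty if $V>N$.

\begin{proposition}\label{levels}
Let $N^{-1}\le\delta\le1$ and $1\le V\le N$. If $k=2$, then
\begin{equation}\label{bil}
\mu(U_V)\lessapprox V^{-6}+V^{-4}(N\delta)^{-2}.
\end{equation}
If $k=5$, then both of the following hold:
\begin{align}
\mu(U_V)&\lessapprox V^{-8}+V^{-5}(N\delta)^{-2},\label{smallV}\\
\mu(U_V)&\lessapprox V^{-8}\delta^{-2}+V^{-6}N^{-2}\delta^{-3}.\label{largeV}
\end{align}
\end{proposition}

\begin{proof}
At each point of $U_V$, some $|f_j|$ is at least $VN$. By parts (b) and (c) of Lemma \ref{gprop},
\begin{equation}\label{glow}
g_L\gtrsim(VL/N)^2\qquad\text{on }U_V+B_L .
\end{equation}

\medskip
\noindent\underline{Proof of \eqref{bil}.}
We may assume that $V$ exceeds a large constant. By \eqref{glow}, there is a dyadic $L_0\in[1,N]$ with $L_0\sim N/V$ such that $g_{L_0}\ge A_0$ on $U_V$. Apply Lemma \ref{high1} with $r=4$.

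\medskip
\noindent\underline{Proof of \eqref{smallV}.}
Where $g_{1/\delta}\le A_0$, apply Lemma \ref{low} to each $f_j$. Elsewhere, apply Lemma \ref{high1} with $r=5$ and $L_0=1/\delta$.

\medskip
\noindent\underline{Proof of \eqref{largeV}.}
Let $\Lambda$ be the least dyadic number exceeding $N^\e$. Let $M\ge0$ be the largest integer with $\Lambda^M\le1/\delta$, so that $M\le1/\e$. For $1\le m\le M$, put
\[
\Omega_m=\{g_{\Lambda^m}\ge A_1\Lambda g_{\Lambda^{m-1}}\}.
\]
Outside the union of these sets we have $g_{\Lambda^M}\le(A_1\Lambda)^M$, and so $g_{1/\delta}\lesssim_\e\Lambda^2\delta^{-1}$ by Lemma \ref{gprop}(a). By Lemma \ref{low}, this part of $U_V$ has measure $\lesssim_\e N^{O(\e)}V^{-8}\delta^{-2}$.

Now let $L=\Lambda^m$. On $(U_V\cap\Omega_m)+B_L$, \eqref{glow} gives $g_L^{5/2}\lesssim\frac N{VL}g_L^3$. By Lemmas \ref{multi} and \ref{high2},
\[
\mu(U_V\cap\Omega_m)\lessapprox V^{-5}\,\frac N{VL}\,\Lambda^{15}L(N\delta)^{-3}=\Lambda^{15}V^{-6}N^{-2}\delta^{-3}.
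\]
Sum over $m$. Since $\e$ is arbitrary, \eqref{largeV} follows.
\end{proof}

\begin{corollary}\label{five}
Let $0\le\sigma\le\frac23$, $p=8-3\sigma$ and $k=5$. For every cube $H$ of side $O(N^{-\sigma})$,
\[
\int_{\T^2\times H}\prod_{j=1}^5|f_j|^{p/5}\lessapprox N^{2p-8}.
\]
\end{corollary}

\begin{proof}
Translate $H$ to the origin and choose a dyadic $\delta\sim N^{-\sigma}$ in $[N^{-1},1]$. If $1\le V\le N^{2/3}$, then $N^{-2(1-\sigma)}\le V^{-3(1-\sigma)}$, so \eqref{smallV} gives $\mu(U_V)\lessapprox V^{-p}$. If $N^{2/3}\le V\le N$, then $N^{2\sigma}\le V^{3\sigma}$ and $N^{3\sigma-2}\le V^{3\sigma-2}$, so \eqref{largeV} gives the same bound. Summing over dyadic $V$ yields $\int P^pd\mu\lessapprox N^p$. Finally, $N^p\delta^3\sim N^{2p-8}$.
\end{proof}

\subsection{Reduction to five transverse blocks}

We pass to the linear estimate by the broad/narrow argument of Bourgain and Guth \cite{BG}. It suffices to prove Theorem \ref{crit} for dyadic $N$. In this subsection and the next, $f_\tau$ denotes the part of \eqref{sum} with $n$ in the block $\tau$.

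\begin{lemma}\label{select}
There is an absolute constant $A_2$ such that every set $\mc S$ of at least $A_2K$ blocks contains five transverse blocks.
\end{lemma}

\begin{proof}
Rescale so that the blocks have side $1$. If a line meets the doubles of three blocks, then their centers lie in a strip of width $3$. In that case either the centers coincide, or one of them is within distance $3$ of the line through the two that are farthest apart. So there are $O(K(\#\mc S)^2)$ such ordered triples, counting those with repetitions. Five independent uniformly random elements of $\mc S$ therefore fail to be transverse with probability $O(1/A_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit} for $0\le\sigma\le\frac23$]
Let $p=8-3\sigma\in[6,8]$. Let $I(N)$ be the supremum of $\int_{\T^2\times H}|f|^p$ over all $|a_n|\le1$ and all cubes $H$ of side $N^{-\sigma}$. We must show that $I(N)\lessapprox N^{2p-8}$.

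Assume $N\ge K^2$. Let $B$ be the set \eqref{box} for the square $[0,N)^2$, with $L_1=N$ and $L_2=N/K$. Define
\[
m_\tau(z)=\Big(\int|f_\tau(z+u)|^p\omega_B(u)\,du\Big)^{1/p},\qquad\mc S(z)=\{\tau:m_\tau(z)\ge K^{-2}\max_{\tau'}m_{\tau'}(z)\}.
\]
The blocks outside $\mc S(z)$ contribute $O(\max_\tau m_\tau(z))$ to the normalized $L^p$ norm of $f$ on $z+B$. If $\#\mc S(z)<A_2K$, apply \eqref{locdec} to the blocks in $\mc S(z)$, and use
\[
\Big(\sum_{\tau\in\mc S(z)}m_\tau^{p/3}\Big)^3\lesssim K^2\sum_\tau m_\tau^p .
\]
Otherwise, apply the triangle inequality and Lemma \ref{select}. In either case,
\begin{equation}\label{bn}
\frac1{|B|}\int_B|f(z+u)|^pdu\le C_\e K^{p-4+\e}\sum_\tau m_\tau(z)^p+C_K\sum_{\tau_1,\dots,\tau_5\text{ transverse}}\ \prod_{j=1}^5m_{\tau_j}(z)^{p/5}.
\end{equation}
Integrate over $z\in\T^2\times3H$. Since $K^2N^{-2}\le N^{-\sigma}$, the integral of the left side is at least $\int_{\T^2\times H}|f|^p$.

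Every translate of $3H$ is covered by $O(1)$ cubes of side $(N/K)^{-\sigma}$. By Galilean invariance, $\int_{\T^2\times3H}m_\tau^p\lesssim I(N/K)$ for each of the $K^2$ blocks.

For the second term, let $\tilde\omega(u)=|B|^{-1}(1+\|u\|_B)^{-10}$. The frequencies of $f_\tau$ are $O(N)$ in $x$ and $O(N^2)$ in $y$. So $f_\tau$ is reproduced by convolution on $\R^5$ with a kernel of size $O_K(\tilde\omega)$, and
\[
|f_\tau(z+u)|\lesssim_K(1+\|u\|_B)^{10}\int|f_\tau(z+u')|\,\tilde\omega(u')\,du' .
\]
Since $p/5\ge1$, it follows from Jensen's inequality that
\[
m_\tau(z)^{p/5}\lesssim_K\int|f_\tau(z+u)|^{p/5}\tilde\omega(u)\,du .
\]
For any $u_1,\dots,u_5$, the functions $f_{\tau_j}(\cdot+u_j)$ satisfy the hypotheses of Corollary \ref{five}. Hence the second term of \eqref{bn} has integral $\lesssim_{K,\e}N^{2p-8+\e}$.

Writing $\tilde I(N)=N^{8-2p}I(N)$, we have shown that
\[
\tilde I(N)\le C_\e K^{6-p+\e}\tilde I(N/K)+C_{K,\e}N^\e ,
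\]
where $C_\e$ does not depend on $K$. Choose $K$ so that $C_\e\le\frac12K^\e$. Since $p\ge6$, and since $\tilde I(N)\lesssim_K1$ for $N<K^2$, induction gives $\tilde I(N)\lesssim_\e N^{2\e}$.
\end{proof}

\subsection{Reduction to two transverse blocks}

For $\sigma>\frac23$ the critical exponent is below $6$, and the preceding induction does not close. We use a linear version of \eqref{bil} instead.

\begin{proposition}\label{lin}
Let $N$ and $\delta\le1$ be dyadic, let $H$ be a cube of side $\delta$, and let $|a_n|\le1$. For all $\alpha>0$,
\[
\frac1{|H|}\big|\{z\in\T^2\times H:|f(z)|\ge\alpha\}\big|\lessapprox N^6\alpha^{-6}+N^2\delta^{-2}\alpha^{-4}.
\]
\end{proposition}

\begin{proof}
Let $T(N)$ be the best constant in this inequality, uniformly in $\delta$, $H$, $\alpha$ and the $a_n$. Since $|f|\le N^2$, we have $T(N)\le N^6$. If $N\delta\le1$, the inequality holds with constant $O(\log2N)$ by \eqref{fourth}. So assume $N\delta>1$ and $N\ge K$.

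At a given point, let $\tau_*$ maximize $|f_\tau|$. At most $25$ blocks are not transverse to $\tau_*$. Either some block transverse to $\tau_*$ has $|f_\tau|\ge K^{-2}|f_{\tau_*}|$, or none does. This gives
\[
|f|\le\max\Big(26\max_\tau|f_\tau|,\ K^3\max_{\tau_1,\tau_2\text{ transverse}}|f_{\tau_1}f_{\tau_2}|^{1/2}\Big).
\]
By Galilean invariance, the set where the first expression is at least $\alpha$ has normalized measure at most
\[
26^6K^2\,T(N/K)\big((N/K)^6\alpha^{-6}+(N/K)^2\delta^{-2}\alpha^{-4}\big).
\]
For the second expression, use \eqref{bil} with $V=K^{-3}\alpha/N$. That bound is trivial if $V<1$ or $V>N$. Thus
\[
T(N)\le26^6\,T(N/K)+C_{K,\e}N^\e .
\]
Choosing $K$ with $K^\e\ge2\cdot26^6$, we get $T(N)\lesssim_\e N^\e$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit} for $\frac23<\sigma\le1$]
Now $p_\sigma=4/\sigma\in[4,6)$. For $1\le V\le N$, let $\lambda(V)$ be the normalized measure of $\{|f|\ge VN\}$ in $\T^2\times H$. It suffices to show that $\lambda(V)\lessapprox V^{-4/\sigma}$, and then to sum over dyadic $V$.

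If $V\le N^{\sigma/2}$, then Proposition \ref{lin} with $\delta\sim N^{-\sigma}$ gives
\[
\lambda(V)\lessapprox V^{-6}+V^{-4}N^{-2(1-\sigma)}\le V^{-6}+V^{-4-4(1-\sigma)/\sigma}\lesssim V^{-4/\sigma}.
\]
If $V\ge N^{\sigma/2}$, we use \eqref{sixth}, which depends only on the case $\sigma=\frac23$ proved above. By Chebyshev's inequality,
\[
\lambda(V)\lessapprox V^{-6}N^{3\sigma-2}\le V^{-6+2(3\sigma-2)/\sigma}=V^{-4/\sigma}.\qedhere
\]
\end{proof}

\end{document}
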